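# Duality theorems for stars and combs by depth-first search

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the seven theorems of Bürger and Kurkofka that describe the graphs with no comb, or no star, attached to a given vertex set. All the normal trees involved come from a single depth-first search, and no topology is needed. One clause of their combined theorem for combs is false as stated. We give a counterexample and prove the clause with the leaves of the decomposition tree exempted.

## 1. Introduction

A connected graph has two basic ways of linking up an infinite set $U$ of its vertices. A *star attached to* $U$ is a subdivision of an infinite star whose leaves all lie in $U$. A *comb attached to* $U$ consists of a ray, its *spine*, and infinitely many disjoint, possibly trivial paths from the spine to $U$, each meeting the spine only in its first vertex. The last vertices of these paths are its *teeth*. By the star-comb lemma [3, Lemma 8.2.2], one of these two subgraphs always exists.

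Bürger and Kurkofka [1] determined what a graph looks like when one of the two is missing. We reprove their seven theorems, keeping their numbering. Throughout, $G=(V,E)$ is a connected graph and $\emptyset\ne U\subseteq V$. (If $U$ is empty, there is neither a star nor a comb, and only trivial structures are needed.) The remaining terms are defined in Sections 2 and 3.

The first five theorems concern combs.

**Theorem 1.** *Exactly one of the following holds:*

(i) *there is a comb attached to $U$;*

(ii) *some rayless normal tree in $G$ contains $U$.*

*The tree can be chosen to contain $U$ cofinally.*

**Theorem 2.** *Exactly one of the following holds:*

(i) *there is a comb attached to $U$;*

(ii) *$G$ has a rayless tree-decomposition in which every part meets $U$ finitely and every part at a non-leaf is finite.*

*The decomposition can be chosen to have connected separators and to display $\partial_\Omega U$.*

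**Theorem 3.** *Exactly one of the following holds:*

(i) *there is a comb attached to $U$;*

(ii) *every infinite subset of $U$ has a critical vertex set in its closure.*

**Theorem 4.** *For every graph $G$, connected or not, and every set $U$, exactly one of the following holds:*

(i) *there is a comb attached to $U$;*

(ii) *$G$ has a $U$-rank.*

The fifth theorem combines these four structures.

**Theorem 5.** *Exactly one of the following holds:*

(i) *there is a comb attached to $U$;*

(ii) *$G$ has a rooted tame tree-decomposition such that*

- *it is the squeezed expansion of a normal tree that contains $U$ cofinally;*
- *every part meets $U$ finitely, and every part at a non-leaf is finite;*
- *it displays $\partial_\Gamma U$, which consists of critical vertex sets;*
- *the rank of its decomposition tree is the $U$-rank of $G$;*
- *at or above every non-leaf there is a node whose part meets $U$.*

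In [1] the last property is claimed for leaves as well: the decomposition is said to *cover $U$ cofinally*. This is incompatible with the third property, as Example 3.4 shows. Apart from this correction and the convention $U\ne\emptyset$, all seven theorems are proved as stated in [1].

The other two theorems concern stars.

**Theorem 6.** *Exactly one of the following holds:*

(i) *there is a star attached to $U$;*

(ii) *$U$ is contained in a locally finite normal tree $T\subseteq G$ none of whose rays is dominated in $G$.*

*The tree can be chosen so that it contains $U$ cofinally and all components of $G-T$ have finite neighbourhoods.*

**Theorem 7.** *Exactly one of the following holds:*

(i) *there is a star attached to $U$;*

(ii) *$G$ has a locally finite tree-decomposition whose separators are finite and pairwise disjoint and whose parts meet $U$ finitely.*

*The decomposition can be chosen to have connected separators and to display $\partial_\Gamma U$, which consists of ends.*

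In [1], Theorem 1 is obtained by Jung's method [5], and Theorems 2 and 5 build on the separation theory of normal trees. Theorem 7 uses the compactness of a subspace of the end space. The addendum to Theorem 6 is deferred to [2], where it is derived from Jung's theorem, the star-comb lemma and a maximal family of disjoint rays.

The shortest earlier route to Theorem 1 that we know is Pitz's greedy algorithm [6, 7]. It extends a normal tree finitely into each component that meets $U$, so as to cover a vertex of least index. We borrow this choice of targets, which also underlies the usual construction of normal spanning trees in countable graphs [3, Section 8.2]. However, we enter each component by just one vertex, as in the recursive form of depth-first search. No extension lemma is then needed, and each node comes with the component it stands for.

For Theorem 1 alone this is a modest saving. The main gain is in Theorems 5–7. The separations in Theorem 5 can be read off the construction, and one formula gives all the rank statements. For stars, a finite family of disjoint paths replaces both the compactness argument and the family of rays. The tree of regions in which we use these paths follows the pattern of [1, Section 4.2] and of Pitz's construction [8], where the corresponding step uses envelopes. The decompositions in Theorems 2 and 5 are those of [1].

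Beyond the well-ordering theorem, we use only Kőnig's infinity lemma and the basic separation property of tree-decompositions. Section 2 sets up the search, Section 3 treats combs, and Section 4 treats stars.

## 2. Tools and terminology

We follow [3] and identify induced subgraphs with their vertex sets. The set of neighbours of $C$ outside $C$ is $N(C)$. *Almost all* means all but finitely many.

In a rooted tree, $\lceil t\rceil$ and $\lfloor t\rfloor$ are the sets of nodes $\le t$ and $\ge t$, and a *rooted ray* is a ray starting at the root. A *leaf* is a node of degree at most one, possibly the root. A rooted tree $T\subseteq G$ is *normal* if every path with both ends but no inner vertex in $T$ has comparable ends. It contains $U$ *cofinally* if it contains $U$ and every $\lfloor t\rfloor$ meets $U$. A vertex $v$ *dominates* a ray $R$ if there are infinitely many $v$–$(R-v)$ paths that are disjoint except for $v$.

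### 2.1. Search trees

A *search tree* is a rooted tree $T\subseteq G$ that is built level by level as follows, together with a connected set $K_t\ni t$ for each node $t$.

Start with any root $r$ and $K_r=V$. Given a node $t$, let $\mathcal C_t$ be the set of components of $K_t-t$. In each $C\in\mathcal C_t$ that meets $U$, choose one neighbour $s$ of $t$, make it a child of $t$, and put $K_s=C$. The members of $\mathcal C_t$ that avoid $U$ are called *dead*.

The sets $K_s$ at the children of $t$ are disjoint subsets of $K_t-t$. Hence no vertex is chosen twice, and $K_t\cap T=\lfloor t\rfloor$. Call $T$ *exhaustive* if no vertex lies in $K_t$ for all nodes $t$ of a rooted ray. In particular, rayless search trees are exhaustive.

**Lemma 2.1.** *Let $T$ be a search tree.*

(i) *For every node $t$ we have $N(K_t)\subseteq\lceil t\rceil-t$, and $\mathcal C_t$ is the set of components of $G-\lceil t\rceil$ adjacent to $t$.*

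(ii) *$T$ is normal.*

(iii) *If $T$ is exhaustive, then it contains $U$ cofinally, and the components of $G-T$ are the dead components. In particular, their neighbourhoods are finite.*

*Proof.* (i) Every $C\in\mathcal C_t$ satisfies $t\in N(C)\subseteq N(K_t)\cup\{t\}$. By induction this gives the first claim, and it shows that $C$ is a component of $G-\lceil t\rceil$. Conversely, every neighbour of $t$ outside $\lceil t\rceil$ lies in $K_t$, and so in a member of $\mathcal C_t$.

(ii) If $x,y\in T$ are incomparable, then $y\notin K_x$. So every $x$–$y$ path meets $N(K_x)\subseteq\lceil x\rceil-x$, necessarily in an inner vertex.

(iii) A vertex of $K_t$ is equal to $t$, lies in a dead component, or lies in $K_s$ for a child $s$ of $t$. Following a vertex upwards from the root, we cannot meet the third case forever. So every vertex outside $T$ lies in a dead component, and by (i) these are components of $G-T$. Thus $U\subseteq T$, and $\lfloor t\rfloor=K_t\cap T$ meets $U$ because $K_t$ does. ∎

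The next lemma lets us steer the search.

**Lemma 2.2.** *For every well-ordering of $V$ there is a search tree in which $\min K_t$ increases infinitely often along every rooted ray.*

*Proof.* When entering $C\in\mathcal C_t$, choose the second vertex of a shortest path from $t$ to $\min C$ in $C\cup\{t\}$. Let $\ell(t)$ be the distance in $K_t$ from $t$ to $\min K_t$.

Let $s$ be a child of $t$. Then $\min K_s\ge\min K_t$. If equality holds, every path in $K_t$ from $t$ to this vertex runs in $K_s\cup\{t\}$, so $\ell(s)<\ell(t)$. This cannot happen infinitely many times in a row. ∎

### 2.2. Ends and critical vertex sets

Let $X\subseteq V$ be finite. An end $\omega$ *lives in* the component $C(X,\omega)$ of $G-X$ that contains tails of its rays. It is *in the closure* of a set $M$ if $C(X,\omega)$ meets $M$ for all finite $X$. In that case each of its rays is the spine of a comb attached to $M$, since the paths can be chosen one after another.

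An *$X$-component* is a component $C$ of $G-X$ with $N(C)=X$. The set $X$ is *critical* if there are infinitely many $X$-components, and it is *in the closure* of $M$ if infinitely many of them meet $M$. We write $\partial_\Omega U$ for the set of ends in the closure of $U$, and $\partial_\Gamma U$ for the set of ends and critical sets in the closure of $U$.

### 2.3. Tree-decompositions

Let $(V_d)_{d\in D}$ be a tree-decomposition with a rooted tree $D$. The edge below a node $d$ *induces* the pair $(A,B)$, where $B$ is the union of the parts at $\lfloor d\rfloor$ and $A$ is the union of the other parts. This is a separation of $G$, and its *separator* $A\cap B$ is the intersection of the parts at the two ends of the edge [3, Lemma 12.3.1]. Each part $V_d$ is the intersection of the sides facing $d$ of the edges at $d$.

All our decompositions are built by the following standard device.

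**Lemma 2.3.** *Let $D$ be a rooted tree. For each node $d$ let $H_d,S_d\subseteq V$ be disjoint sets with $N(H_d)\subseteq S_d$, where $H_d=V$ at the root. Put $B_d=H_d\cup S_d$, and suppose that*

(a) *$H_e\subseteq H_d$ and $B_e\subseteq B_d$ for every child $e$ of $d$;*

(b) *$B_e\cap H_{e'}=\emptyset$ for distinct children $e,e'$ of the same node;*

(c) *no vertex lies in $H_d$ for all nodes $d$ of a rooted ray.*

*Then the sets $V_d=B_d\setminus\bigcup\{H_e: e\text{ a child of }d\}$ form a tree-decomposition. The edge below $d$ induces $(V\setminus H_d,B_d)$, with separator $S_d$.*

*Proof.* By (a) and (b), $B_d$ and $H_{d'}$ are disjoint for incomparable $d,d'$. So the nodes $d$ with $v\in H_d$ form a down-closed chain, which by (c) has a top node $d(v)$. Moreover, $v\in B_d$ forces $d$ to be comparable with $d(v)$. It follows that
$$v\in V_d\iff v\in B_d\ \text{ and }\ d\ge d(v).$$
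By (a), these nodes $d$ form a subtree with least element $d(v)$.

If $vw$ is an edge, then $w\in B_{d(v)}$ and $v\in B_{d(w)}$. So $d(v)$ and $d(w)$ are comparable, and the part at the larger one contains both $v$ and $w$.

Finally, the displayed equivalence shows that $v$ lies in a part at $\lfloor d\rfloor$ exactly if $v\in B_d$, and in some other part exactly if $v\notin H_d$. ∎

We recall the definitions of 'tame' and 'display' from [1]. A separation $(A,B)$ with finite separator is *tame* if there is no $Y\subseteq A\cap B$ such that $A\setminus B$ and $B\setminus A$ both include infinitely many $Y$-components. A tree-decomposition is *tame* if all the separations it induces are.

Every end chooses the side of a finite-order separation that contains tails of its rays. Every critical set $X$ chooses the side of a tame separation that contains $X$ and almost all $X$-components. In a tame tree-decomposition these choices orient the edges of $D$ towards a node, at which the end or critical set *lives*, or towards an end of $D$, to which it *corresponds*.

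A rooted tame tree-decomposition *displays* a set $\Psi$ of ends and critical sets if the following hold.

- **(D1)** Correspondence is a bijection between the ends in $\Psi$ and the ends of $D$.
- **(D2)** Sending each critical set $X\in\Psi$ to the node where it lives is a bijection onto the nodes of infinite degree. For some set $\mathcal C$ of almost all $X$-components, the edge below this node induces $(V\setminus\bigcup\mathcal C,\,X\cup\bigcup\mathcal C)$, and the edges to its children induce the separations $(V\setminus C,\,X\cup C)$, one for each $C\in\mathcal C$.
- **(D3)** All other ends and critical sets live at nodes of finite degree.

Theorem 2 uses the weaker notion for ends alone. It asks only for finite separators, for (D1), and that all other ends live at nodes.

**Lemma 2.4.** *In a tame tree-decomposition whose parts meet $U$ finitely, no element of $\partial_\Gamma U$ lives at a node of finite degree.*

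*Proof.* Let $d$ have finite degree, and let $Z$ be the finite union of $U\cap V_d$ and the separators at $d$. If an end $\omega$ lives at $d$, then $C(Z,\omega)\subseteq V_d\setminus Z$. If a critical set $X$ lives at $d$, then almost all $X$-components lie in $V_d\setminus Z$. But $V_d\setminus Z$ avoids $U$. ∎

## 3. Combs

Two observations will be used repeatedly.

**(A)** *Deleting finitely many vertices from a graph leaves almost all of a given comb in one component.* This component contains a tail of the spine and almost all the paths to the teeth.

**(B)** *If $Z$ is an infinite set of nodes of a rayless rooted tree, then some node has infinitely many children $s$ for which $\lfloor s\rfloor$ meets $Z$.* Indeed, start at the root and move to a child with infinitely many elements of $Z$ above it for as long as possible.

### 3.1. Normal trees

**Proposition 3.1.** *If there is no comb attached to $U$, then $G$ has a rayless search tree.*

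*Proof.* Well-order $V$ so that $U$ comes first, and apply Lemma 2.2. Then $\min K_t\in U$ for every node $t$.

Suppose that $t_0t_1\dots$ is a rooted ray. The sets $L_n=K_{t_n}\setminus K_{t_{n+1}}$ are disjoint and connected, and $L_n$ meets the ray exactly in $t_n$. Whenever the minimum increases from $K_{t_n}$ to $K_{t_{n+1}}$, the old minimum is a vertex of $U$ in $L_n$. So infinitely many $L_n$ contain a path from $t_n$ to $U$, and we have a comb. ∎

*Proof of Theorem 1.* Suppose that (i) and (ii) both hold. By (B), some node $t$ has infinitely many children $s$ with a tooth in $\lfloor s\rfloor$. A path from $\lfloor s\rfloor$ to the rest of the tree has a subpath between these two sets with no inner vertex in the tree. By normality, this subpath ends in $\lceil t\rceil$. So the finite set $\lceil t\rceil$ separates infinitely many teeth pairwise, contrary to (A).

If (i) fails, then Proposition 3.1 and Lemma 2.1 give (ii) and the addendum. ∎

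For the rest of this section, whenever there is no comb attached to $U$, we let $T$ be a rayless search tree.

### 3.2. Tree-decompositions

*Proof of Theorem 2.* Suppose that (i) and (ii) both hold. Root the decomposition tree, and choose for each tooth a node whose part contains it. Infinitely many nodes are chosen. By (B), some node has infinitely many children with a chosen node at or above them. Its part is finite and separates infinitely many teeth pairwise, contrary to (A).

Now suppose that (i) fails. Add each dead $C\in\mathcal C_t$ to $T$ as a child of $t$. Apply Lemma 2.3 with $H_t=K_t$, with $H_C=C$, and with $S_d=\lceil t\rceil$ whenever $d$ is a child of $t$. The parts are $\lceil t\rceil$ at $t$ and $C\cup\lceil t\rceil$ at the leaf $C$, which gives (ii). The separators $\lceil t\rceil$ are finite and connected. The decomposition displays $\partial_\Omega U$ because this set is empty and the tree is rayless. ∎

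### 3.3. Critical vertex sets

*Proof of Theorem 3.* By (A), no critical set lies in the closure of the teeth of a comb. So (i) and (ii) cannot both hold.

Suppose that (i) fails, and let $U'\subseteq U$ be infinite. By (B), some $t\in T$ has infinitely many children $s$ for which $K_s$ meets $U'$. Infinitely many of these sets $K_s$ have the same neighbourhood $X\subseteq\lceil t\rceil$. Then $X$ is a critical set in the closure of $U'$. ∎

### 3.4. Rank

A graph $H$ has *$U$-rank* $0$ if it meets $U$ finitely. It has *$U$-rank* $\alpha>0$ if it has no smaller $U$-rank and there is a finite set, a *witness*, whose deletion leaves only components of $U$-rank less than $\alpha$. The *rank* of $H$, introduced by Schmidt [9], is its $V(H)$-rank.

If $H$ has $U$-rank $\alpha$, then every subgraph of $H$ has $U$-rank at most $\alpha$. This follows by induction, using the same witness. The next lemma computes the $U$-rank from any finite set, whether or not it is a witness.

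**Lemma 3.2.** *Let $X$ be a finite vertex set in a graph $H$. Suppose that the components of $H-X$ meeting $U$ have $U$-ranks $\alpha_i$, $i\in I$. Then the $U$-rank of $H$ is the least ordinal $\alpha$ such that $\alpha_i\le\alpha$ for all $i$ and $\alpha_i<\alpha$ for almost all $i$.*

*Proof.* Let $\alpha$ be this ordinal. If $\alpha=0$, then $I$ is finite and $H$ meets $U$ finitely. If $\alpha>0$, add to $X$ a witness for each of the finitely many components of $U$-rank $\alpha$. Deleting the resulting set leaves only components of smaller $U$-rank. In both cases $H$ has a $U$-rank $\beta\le\alpha$.

Conversely, $\alpha_i\le\beta$ for all $i$. If $\beta=0$, then $I$ is finite. If $\beta>0$, then almost all components of $H-X$ avoid a witness for $H$, and so have $U$-rank less than $\beta$. In both cases $\alpha\le\beta$. ∎

Since $T$ is rayless, we may use *induction from the top*: a statement holds at all nodes if it holds at $t$ whenever it holds at all children of $t$.

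*Proof of Theorem 4.* Suppose that some graph with a comb attached to $U$ has a $U$-rank, and choose one of least $U$-rank. This rank is positive. By (A), deleting a witness leaves such a comb in a component of smaller $U$-rank, a contradiction.

Now suppose that (i) fails. We may assume that $U\subseteq V$. By Lemma 3.2 with $X=\emptyset$, it suffices to treat a connected $G$ that meets $U$. By Lemma 3.2 with $X=\{t\}$ and induction from the top, every $K_t$ has a $U$-rank. This includes $K_r=G$. ∎

### 3.5. Combining the four structures

The following construction is from [1, Section 3.5].

**Definition 3.3.** Let $T$ be a normal tree such that all components of $G-T$ have finite neighbourhoods. Identify each child of a node $t$ with the component of $G-\lceil t\rceil$ containing it.

For each node $t$ of infinite degree and each critical set $X$ in the closure of $T$ with $t\in X\subseteq\lceil t\rceil$, insert $X$ as a new child of $t$. The children of $X$ are the components of $G-\lceil t\rceil$ with neighbourhood $X$. Those that were children of $t$ are moved, and the others become new leaves.

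For a non-root node $d$ of the resulting tree, let $H_d$ be the component identified with $d$ or, if $d$ is an inserted set $X$, the union of its children. The *expansion* of $T$ is the tree-decomposition in which the edge below $d$ induces $(V\setminus H_d,\,H_d\cup N(H_d))$.

To *squeeze* it, consider each node $d$ of finite degree greater than one whose part is infinite. Attach a new leaf $d'$ to $d$ and give it the part of $d$. Then replace the part at $d$ by the union of the old separators at $d$. The old edges still induce the same separations.

*Proof of Theorem 5.* A tree with a rank is rayless by Theorem 4. So (ii) implies Theorem 2(ii), which excludes (i). Suppose now that (i) fails. We show that the squeezed expansion of the rayless search tree $T$ has all the required properties.

*The parts.* Call a set $X$ *heavy at* $t$ if $N(K_s)=X$ for infinitely many children $s$ of $t$. Then $t$ is the top node of $X$. By Lemma 2.1(i),

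$$\text{if }t\in Y\subseteq\lceil t\rceil,\text{ then almost all }Y\text{-components belong to }\mathcal C_t.\tag{1}$$

A member of $\mathcal C_t$ meets $T$ exactly if it meets $U$, that is, exactly if it is some $K_s$. So the inserted sets are precisely the heavy sets, and they are critical sets in the closure of $U$.

The new tree is rayless, since a rooted ray in it would give one in $T$. Its nodes of infinite degree are exactly the heavy sets, because each $\lceil t\rceil$ has only finitely many subsets.

Lemma 2.3 applies with $H_t=K_t$ and $S_d=N(H_d)$. Let $F_t$ be the union of the dead members of $\mathcal C_t$ whose neighbourhood is not heavy. The parts of the expansion are

$$N(K_t)\cup\{t\}\cup F_t\ \text{ at }t\in T,\qquad X\ \text{ at a heavy set }X,\qquad C\cup N(C)\ \text{ at a dead leaf }C.$$

Only nodes $t\in T$ get squeezed. Such a node has a child, so its part becomes $N(K_t)\cup\{t\}$. The edge $tt'$ then induces $(V\setminus F_t,\,N(K_t)\cup\{t\}\cup F_t)$, and we put $H_{t'}=F_t$. Let $D$ be the final tree.

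All parts meet $U$ finitely, and those at non-leaves are finite. Every $t\in T$ lies in its own part, $U$ is cofinal in $T$, and every heavy set has a node of $T$ above it. This gives the last property in (ii).

*Tameness.* Consider the edge below a node $d$. The set $H_d$ is a union of members of some $\mathcal C_t$. Suppose that it includes infinitely many $Y$-components, where $Y$ is a subset of the separator. These are members of $\mathcal C_t$, so $t\in Y\subseteq\lceil t\rceil$, and $d$ is either a heavy set or $t'$.

In the first case $Y=d$. In the second case $Y$ is not heavy, so almost all $Y$-components in $\mathcal C_t$ are dead. In both cases $H_d$ includes almost all $Y$-components, by (1). So the separation is tame.

*Display.* Both $\partial_\Omega U$ and the set of ends of $D$ are empty, which gives (D1). By (1), a heavy set $X$ lives at the node $X$, and the edges at this node are as required in (D2).

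Nothing else lives at $X$. An end that chooses $H_X$ lives in a component of $H_X$, and so points to a child of $X$. A critical set $Y$ living at $X$ is contained in the part $X$, and some $Y$-component lies in $H_X$. This is a component of $G-X$ inside $H_X$, so $Y=X$.

By Lemma 2.4, every critical set in the closure of $U$ lives at a node of infinite degree, and hence is heavy. This proves (D2) and (D3).

*Rank.* For $t\in T$ let $D_t$ be the subtree of $D$ consisting of $t$ and the nodes above it. We show by induction from the top that the rank of $D_t$ is the $U$-rank of $K_t$.

Delete from $D_t$ the node $t$, the finitely many sets heavy at $t$, and $t'$ if it exists. What remains are the trees $D_s$ for the children $s$ of $t$ in $T$, and possibly some isolated nodes. Compare Lemma 3.2 for this deletion with Lemma 3.2 for $K_t-t$. By induction, the two families of ordinals agree, except for a zero for each isolated node.

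Isolated nodes occur only if $t$ has infinitely many children in $T$. In that case the ordinal given by the lemma is positive, so extra zeros do not change it. Taking $t=r$ completes the proof. ∎

The exemption of leaves in Theorem 5 is necessary.

**Example 3.4.** Let $G$ be an infinite star with centre $c$. Let $U$ be an infinite set of leaves that omits infinitely many leaves. There is no comb attached to $U$, and $\{c\}$ is a critical set in the closure of $U$.

Consider any rooted tame tree-decomposition displaying $\partial_\Gamma U$. The set $\mathcal C$ in (D2) contains $\{v\}$ for some leaf $v\notin U$. So the edge below some node $d$ induces $(V\setminus\{v\},\{c,v\})$. All parts at or above $d$ are subsets of $\{c,v\}$, and hence avoid $U$. Thus no such decomposition covers $U$ cofinally.

## 4. Stars

Both theorems for stars come from the same construction. Suppose that there is no star attached to $U$, and let $X\subseteq V$ be finite.

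**(C)** *Every set of disjoint paths in $G-X$ from neighbours of $X$ to $U$ is finite. In particular, only finitely many components of $G-X$ meet $U$.* Otherwise infinitely many of the paths would start at neighbours of one vertex of $X$, and they would form a star with it.

**Lemma 4.1.** *Suppose that there is no star attached to $U$. Every non-empty connected set $C$ with finite neighbourhood has a non-empty finite connected subset $S_C$ such that the components of $C-S_C$ meeting $U$ are finite in number and have all their neighbours in $S_C$.*

*Proof.* Choose disjoint, possibly trivial paths in $C$ from neighbours of $N(C)$ to $U$ for as long as possible. By (C), this stops after finitely many steps. Let $S_C\subseteq C$ be a non-empty finite connected set containing all these paths.

A component of $C-S_C$ that meets $U$ and has a neighbour outside $C$ would contain a further path. Only finitely many components meet $U$, by (C) applied to $N(C)\cup S_C$. ∎

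We define a locally finite rooted tree of *regions*. Its root, at level $0$, is $V$. The children of a region $C$ are the components of $C-S_C$ that meet $U$. The sets $S_C$ are pairwise disjoint.

Let $Z_n$ be the union of the regions at level $n$. By Lemma 4.1, $Z_{n+1}\cup N(Z_{n+1})\subseteq Z_n$. So $\bigcap_n Z_n$ is closed under taking neighbours. It avoids $S_V\neq\emptyset$, and $G$ is connected, so it is empty. Thus

$$\text{every finite vertex set avoids }Z_n\text{ for all large }n.\tag{2}$$

### 4.1. Normal trees

*Proof of Theorem 6.* Suppose that (i) and (ii) both hold, and let $c$ be the centre of the star. Since $T$ is locally finite, it has a rooted ray $R$ such that $\lfloor t\rfloor$ contains infinitely many leaves of the star for every $t\in R$.

Given a finite set $X\not\ni c$, choose $t\in R$ so that $\lfloor t\rfloor$ avoids $X\cup\{c\}$. Some path of the star from $c$ to $\lfloor t\rfloor$ avoids $X$. So $G-X$ contains a $c$–$(R-c)$ path. Choosing such paths one after another shows that $c$ dominates $R$, a contradiction.

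Now suppose that (i) fails. Let $W_n$ be the finite union of the sets $S_C$ over the regions at levels less than $n$. Well-order $V$ so that every $W_n$ is an initial segment, and let $T$ be the search tree from Lemma 2.2. It is normal by Lemma 2.1 and locally finite by (C).

Let $R$ be a rooted ray of $T$ and let $v\in V$. By (2), choose $n$ with $v\notin Z_n$. As $\min K_t$ increases infinitely often along $R$, some $t\in R$ has $K_t\cap W_{n+1}=\emptyset$. Since $K_t$ is connected and meets $U$, it lies in a region at level $n+1$. Therefore
$$v\notin K_t\cup N(K_t).$$

This shows that $T$ is exhaustive, so Lemma 2.1(iii) gives $U\subseteq T$ and the addendum. It also shows that $v$ does not dominate $R$, since every path from $v$ to the tail of $R$ in $K_t$ meets the finite set $N(K_t)\not\ni v$. Every ray of $T$ shares a tail with a rooted ray, so none is dominated. ∎

### 4.2. Tree-decompositions

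*Proof of Theorem 7.* Suppose that (i) and (ii) both hold. As the separators are disjoint, the centre $c$ of the star lies in at most two parts. Only finitely many edges of the decomposition tree lead from the nodes of these parts to other nodes. Their separators are finite and avoid $c$. Almost all paths of the star avoid these separators, and so stay within the parts containing $c$. But these parts meet $U$ finitely, a contradiction.

Now suppose that (i) fails. Let $D$ be the tree of regions with a new root added below $V$. For each region $C$, let $H_C$ be the union of its children. Then $N(H_C)\subseteq S_C$ and $H_C\cup S_C\subseteq C$. So Lemma 2.3 applies, with (c) following from (2).

We obtain a locally finite tree-decomposition whose separators are the finite, connected and pairwise disjoint sets $S_C$. Since $U\cap C\subseteq H_C\cup S_C$ for every region $C$, every vertex of $U$ in a part lies in one of the finitely many separators at its node. This proves (ii).

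The decomposition is tame, because each $H_C$ consists of finitely many components of $G-S_C$. By (C), no critical set lies in the closure of $U$, so (D2) holds. A critical set is non-empty and is contained in every side it chooses. By (2), it therefore lives at a node. By Lemma 2.4, every end in $\partial_\Omega U$ corresponds to an end of $D$.

For (D1) and (D3), it remains to show that each ray $C_0\supseteq C_1\supseteq\dots$ of regions has exactly one end of $G$ corresponding to it, and that this end lies in $\partial_\Omega U$. The argument is standard, compare [4]. Since $C_{n+1}\subseteq H_{C_n}\subseteq C_n$, the ends in question are those whose rays have tails in every $C_n$.

Choose vertices $v_n\in C_n$ and a $v_n$–$v_{n+1}$ path in each $C_n$. By (2), the union of these paths is an infinite, locally finite, connected graph. By Kőnig's infinity lemma it contains a ray, and this ray has a tail in every $C_n$.

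Finally, let $X\subseteq V$ be finite. By (2), some $C_n$ avoids $X$. So all the ends in question live in the component of $G-X$ containing $C_n$, and this component meets $U$. Hence there is only one such end, and it lies in $\partial_\Omega U$. ∎
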